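\documentclass[12pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[left=30mm, right=30mm, top=20mm, bottom=20mm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{rkintro}{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Min}{\mathrm{Min}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ndeg}{ndeg}
\DeclareMathOperator{\core}{core}

\numberwithin{equation}{section}

\begin{document}

\title{Short Constructions of Commutator Blueprints}
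\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{Keywords: RGD-systems, Commutator blueprints, Hyperbolic triangle groups}

\thanks{Mathematics Subject Classification 2020: 20D15, 20E42, 20F55}

\begin{abstract}
	We give short, self-contained proofs of Bischof's four existence theorems for commutator blueprints and RGD-systems over $\FF_2$. The groups $U_w$ are realized directly, either on a vector space or inside a power of a unitriangular group. In type $(4,4,4)$ the consistency of the relations comes down to the angle sum and the law of cosines for a hyperbolic triangle.
\end{abstract}

\maketitle

\section{Introduction}

The axioms of an \emph{RGD-system}, due to Tits \cite{Ti92}, describe how the root subgroups of a Kac-Moody group interact. Suppose that every root subgroup is generated by an involution $u_\alpha$. Then the commutator $[u_\alpha,u_\beta]$ of a prenilpotent pair of roots is a product of elements $u_\gamma$, and it can be recorded as a set of roots. Bischof \cite{BiRGD} axiomatized such collections of sets under the name \emph{commutator blueprints}. A blueprint gives a presentation of a group $U_w$ for each element $w$ of the Weyl group, and the axiom which is hard to verify says that this group does not collapse: $\vert U_w\vert=2^{\ell(w)}$.

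The main results of \cite{BiCon} are four existence theorems. They are proved there by building $U_w$ as an iterated semi-direct product and checking at every step that the new generator preserves the old relations. In this paper we reprove all four, each time by writing down a concrete group in which the relations hold. No result of \cite{BiCon} or \cite{BiRGD} is used.

\subsection*{Commutator blueprints of universal type}

A Coxeter system $(W,S)$ is \emph{universal} if the product of any two distinct elements of $S$ has infinite order. For $S=\{s,t\}$, Tits described a family of trivalent Moufang twin trees in \cite[Section 5.4 in 95/96]{Ti13}. Their commutation relations, in the form given in \cite[Definition 4.4]{BiCon}, depend on a choice of subsets $J_k\subseteq\{1,\ldots,k\}$ for $k\geq1$. If a minimal gallery of type $(s,t,\ldots,t,s)$ crosses the roots $\alpha_1,\ldots,\alpha_{2k+1}$, then
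\begin{equation}\label{eq:Tits}
	[u_{\alpha_1},u_{\alpha_{2k+1}}]=\prod\nolimits_{j\in J_k}u_{\alpha_{2j}},
\end{equation}
and the generators of all other prenilpotent pairs commute.

\begin{thmintro}\label{A}
	Let $(W,S)$ be universal and let $s\neq t\in S$. Each of the blueprints \eqref{eq:Tits} of Tits is the restriction to the $\{s,t\}$-residue of a Weyl-invariant commutator blueprint of type $(W,S)$.
\end{thmintro}

Following \cite{BiCon}, we write $\ndeg(\mathcal D)$ for the least upper bound of the nilpotency classes of the groups $U_w$ of an RGD-system $\mathcal D$. This number is finite for Kac-Moody groups \cite[Theorem 1.2]{Ca07}, and it is at most $2$ for trivalent Moufang twin trees \cite[Theorem A]{GHM16}. In higher rank there is no such restriction.

\begin{thmintro}\label{B}
	Let $(W,S)$ be universal of rank at least $3$ and let $n\in\NN_{\geq3}$. Then some RGD-system $\mathcal D_n$ of type $(W,S)$ over $\FF_2$ satisfies $\ndeg(\mathcal D_n)=n-1$.
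\end{thmintro}

\begin{thmintro}\label{C}
	Let $(W,S)$ be universal of rank at least $3$. Then some RGD-system $\mathcal D$ of type $(W,S)$ over $\FF_2$ satisfies $\ndeg(\mathcal D)=\infty$.
\end{thmintro}

\begin{rkintro}
	The idea of encoding elementary matrices in the type of a gallery is Bischof's \cite[Definition 4.9]{BiCon}. We use a simpler code and embed $U_w$ in a direct power of the unitriangular group. This embedding gives the order and the bound on the nilpotency class at the same time.
\end{rkintro}

\begin{rkintro}
	To pass from blueprints to RGD-systems, \cite{BiCon} appeals to \cite[Theorem A]{BiRGD}. We prove the required case in Proposition \ref{prop:RGD}. The plan of amalgamating minimal parabolic subgroups goes back to Tits and was carried out for exotic examples by R\'emy and Ronan \cite{RR06}. The form $N_s\rtimes\Sym(3)$ of these subgroups is as in \cite{BiRGD}. The argument is short because in universal type $N_s$ is a free product of three copies of one group.
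\end{rkintro}

\subsection*{Commutator blueprints of type $\mathbf{(4,4,4)}$}

The last theorem concerns the Coxeter system with three generators in which the product of any two distinct generators has order $4$.

\begin{thmintro}\label{D}
	The set of Weyl-invariant commutator blueprints of type $(4,4,4)$ is uncountable.
\end{thmintro}

Such blueprints come from RGD-systems by \cite{BiUnc}, where several applications are given.

\begin{rkintro}
	We keep two ideas from \cite[Proposition 4.15 and Definition 4.19]{BiCon}. The two non-simple roots of a rank $2$ residue should have the same commutators with all other roots, and new commutators are placed along galleries which repeat the word $ststr$. The verification in \cite{BiCon} rests on reflection triangles, on the classification in \cite{Fe98} and on a long case analysis of galleries. We place the residues far apart, after which two elementary lemmas about the hyperbolic plane suffice. As a result, our uncountable family is not the same as Bischof's.
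\end{rkintro}

\subsection*{Overview}

Section \ref{sec:pre} contains the notation and the two geometric lemmas. In Section \ref{sec:cb} we state the axioms of a commutator blueprint, prove a criterion for $\vert U_w\vert=2^{\ell(w)}$, and construct RGD-systems from blueprints of universal type. The four theorems are proved in Section \ref{sec:ex}.

\section{Preliminaries}\label{sec:pre}

\subsection*{Coxeter systems and roots}

Throughout, $(W,S)$ is a Coxeter system of finite rank with length function $\ell$, and $m_{st}$ is the order of $st$. Our reference for the basic notions is \cite{AB08}.

The \emph{roots} are the left translates of the sets $\alpha_s:=\{w\in W\mid\ell(sw)>\ell(w)\}$, $s\in S$. We write $\Phi$ for the set of roots and $-\alpha$ for the complement of $\alpha$, and we put
\[ \Phi_+:=\{\alpha\in\Phi\mid 1_W\in\alpha\},\qquad \Phi(w):=\{\alpha\in\Phi_+\mid w\notin\alpha\}. \]
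A pair $\{\alpha,\beta\}$ is \emph{prenilpotent} if neither $\alpha\cap\beta$ nor $(-\alpha)\cap(-\beta)$ is empty. Equivalently, a translate of the pair lies in some $\Phi(w)$. In this case $[\alpha,\beta]$ is the set of roots $\gamma$ with $\alpha\cap\beta\subseteq\gamma$ and $(-\alpha)\cap(-\beta)\subseteq-\gamma$, and $(\alpha,\beta):=[\alpha,\beta]\setminus\{\alpha,\beta\}$.

A \emph{minimal gallery} is a sequence $G=(c_0,\ldots,c_k)$ in $W$ such that the elements $c_{i-1}^{-1}c_i$ lie in $S$ and form a reduced word, called the \emph{type} of $G$. It \emph{crosses} the roots $\alpha_1,\ldots,\alpha_k$ determined by $c_{i-1}\in\alpha_i$ and $c_i\notin\alpha_i$. Let $\Min(w)$ be the set of minimal galleries from $1_W$ to $w$. Each $G\in\Min(w)$ lists $\Phi(w)$ without repetition and so defines an order $\leq_G$ on it. For $i<j$ every root in $(\alpha_i,\alpha_j)$ contains $c_{i-1}$ and not $c_j$, whence
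\begin{equation}\label{eq:between}
	(\alpha_i,\alpha_j)\subseteq\{\alpha_{i+1},\ldots,\alpha_{j-1}\}.
\end{equation}

\subsection*{RGD-systems}

A group $\Gamma$ with subgroups $(U_\alpha)_{\alpha\in\Phi}$ is an \emph{RGD-system of type $(W,S)$} if the following hold:
\begin{enumerate}[label=(RGD\arabic*), start=0, leftmargin=*]
	\item No $U_\alpha$ is trivial.
	\item $[U_\alpha,U_\beta]\leq\langle U_\gamma\mid\gamma\in(\alpha,\beta)\rangle$ whenever $\alpha\neq\beta$ form a prenilpotent pair.
	\item For $s\in S$ and $1\neq u\in U_{\alpha_s}$, some element of $U_{-\alpha_s}uU_{-\alpha_s}$ conjugates every $U_\beta$ to $U_{s\beta}$.
	\item $U_{-\alpha_s}\not\leq\langle U_\alpha\mid\alpha\in\Phi_+\rangle$ for all $s\in S$.
	\item $\Gamma$ is generated by the $U_\alpha$ and the intersection of their normalizers.
\end{enumerate}
The system is \emph{over $\FF_2$} if all $U_\alpha$ have order $2$. Its groups $U_w$ are $\langle U_\alpha\mid\alpha\in\Phi(w)\rangle$.

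\subsection*{Increasing products}

An \emph{increasing product} in elements $x_1,x_2,\ldots$ of a group is a product $x_{i_1}\cdots x_{i_m}$ with $m\geq0$ and $i_1<\cdots<i_m$.

\begin{lemma}\label{lem:collect}
	Let $H=\langle x_1,\ldots,x_k\rangle$, where $x_i^2=1$ and $[x_i,x_j]\in\langle x_{i+1},\ldots,x_{j-1}\rangle$ for $i<j$. Then every element of $H$ is an increasing product. We have $\vert H\vert\leq2^k$, with equality if and only if no non-empty increasing product is trivial.
\end{lemma}
\begin{proof}
	Put $H_j:=\langle x_1,\ldots,x_j\rangle$. As $x_j$ normalizes $H_{j-1}$, we have $H_j=H_{j-1}\cup H_{j-1}x_j$, and this union is disjoint unless $1\in H_{j-1}x_j$. Now use induction.
\end{proof}

\subsection*{Roots in universal type}

If $(W,S)$ is universal, its Cayley graph is a tree and the roots are the half-trees. Thus every root is of the form $w\alpha_s$ for a unique pair $(w,s)$, and $s$ is called its \emph{type}. Two roots form a prenilpotent pair exactly when one contains the other. For $\alpha\subseteq\beta$ there is a unique minimal gallery which crosses $\alpha$ first and $\beta$ last. It crosses the roots of $[\alpha,\beta]$ in increasing order, and we call its type the \emph{word} of $[\alpha,\beta]$. Translation by $W$ does not change this word. Each $\Min(w)$ consists of a single gallery, which orders $\Phi(w)$ by inclusion.

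\subsection*{Roots in type $\mathbf{(4,4,4)}$}

\begin{convention}
	Until the end of this section, $S=\{r,s,t\}$ and $m_{rs}=m_{rt}=m_{st}=4$.
\end{convention}

We use the classical action of $W$ on the hyperbolic plane, in which $r,s,t$ are the reflections in the sides of a triangle $C$ with three angles $\pi/4$ (cf.\ \cite[\S\S7.1, 7.2]{Ra06}). The translates of $C$ tile the plane and $W$ permutes them simply transitively. The axes of the reflections of $W$ are the \emph{walls}. They are unions of edges of the tiling, and four of them pass through each vertex. Fix an interior point $o$ of $C$. We identify a root $\alpha$ with the open half-plane, bounded by a wall $\partial\alpha$, which contains $wo$ exactly for $w\in\alpha$.

The second law of cosines (cf.\ \cite[\S3.5]{Ra06}) says that in a triangle with angles $\varphi,\varphi',\psi$ the side opposite $\psi$ has length $d$ with
\begin{equation}\label{eq:cos}
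	\cosh d=\frac{\cos\varphi\cos\varphi'+\cos\psi}{\sin\varphi\sin\varphi'}.
\end{equation}
For an edge of the tiling this gives $\cosh d=1+\sqrt2$.

\begin{definition}
	The walls through a vertex $v$ cut the plane into eight open regions, the \emph{sectors} with \emph{apex} $v$. Let $\sigma$ be one of them. We denote the opposite one by $-\sigma$. If we trisect the angle of $\sigma$, the open middle part is called $\core(\sigma)$.

	Four roots contain $\sigma$ and have $v$ on their wall. Two of these, the \emph{bounding roots} $\alpha,\beta$, satisfy $\alpha\cap\beta=\sigma$. The other two are the \emph{middle roots}, and we write $I(\sigma)$ for the set they form. Thus $I(\sigma)=(\alpha,\beta)$ and $I(-\sigma)=\{-\gamma\mid\gamma\in I(\sigma)\}$.
\end{definition}

A sector has exactly one tile at its apex, so $W$ acts freely on the set of sectors.

\begin{lemma}\label{lem:triangle}
	Let $\sigma,\sigma'$ be sectors and let $\gamma\in I(\sigma)$.
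	\begin{enumerate}[label=(\alph*)]
		\item If $\sigma'$ meets $\sigma$ and $-\sigma'$ meets $-\sigma$, then $\gamma$ is not a bounding root of $\sigma'$.
		\item If $\sigma'$ meets $\core(\sigma)$ and $\gamma\in I(\sigma')$, then $\sigma'=\sigma$.
	\end{enumerate}
\end{lemma}
\begin{proof}
	Let $v,v'$ be the apexes of $\sigma,\sigma'$. If $v=v'$, then $\sigma=\sigma'$ in both parts and we are done. So we may assume that $v$ and $v'$ are distinct vertices on $\partial\gamma$. For a point $p\notin\partial\gamma$ let $\varphi,\varphi'$ be the angles of the triangle $vv'p$ at $v$ and $v'$. As $\gamma$ is a middle root of $\sigma$, we have
	\[ \tfrac{\pi}{4}<\varphi<\tfrac{3\pi}{4}\quad\text{if }p\in\sigma\cup(-\sigma),\qquad\qquad \tfrac{\pi}{3}<\varphi<\tfrac{2\pi}{3}\quad\text{if }p\in\core(\sigma). \]

	(a) Assume that $\gamma$ is a bounding root of $\sigma'$. The ray of $\partial\gamma$ which starts at $v'$ and points away from $v$ is a side of $\sigma'$ or of $-\sigma'$. Choose $p$ in $\sigma\cap\sigma'$ or in $(-\sigma)\cap(-\sigma')$ accordingly. Then $\varphi'>3\pi/4$, so $\varphi+\varphi'>\pi$. This is impossible.

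	(b) Choose $p\in\sigma'\cap\core(\sigma)$. Then $\pi/3<\varphi<2\pi/3$ and, as $\gamma\in I(\sigma')$, also $\pi/4<\varphi'<3\pi/4$. By \eqref{eq:cos} the distance $d$ from $v$ to $v'$ satisfies
	\[ \cosh d<\frac{\frac12\cdot\frac1{\sqrt2}+1}{\frac{\sqrt3}2\cdot\frac1{\sqrt2}}=\frac{1+2\sqrt2}{\sqrt3}<1+\sqrt2. \]
	This is impossible, because the segment $vv'$ contains an edge.
\end{proof}

\begin{lemma}\label{lem:sequence}
	There are sectors $\sigma_0,\sigma_1,\sigma_2,\ldots$ such that for all $i<j$, $\alpha\in I(\sigma_i)$ and $\beta\in I(\sigma_j)$ we have
	\[ \alpha\subseteq\core(\sigma_j)\qquad\text{and}\qquad-\beta\subseteq\core(-\sigma_i). \]
\end{lemma}
\begin{proof}
	Let $\sigma:=\alpha_s\cap\alpha_t$, let $v$ be its apex and let $L$ be the line bisecting it. As $C$ is equilateral, $L$ is perpendicular to $\partial\alpha_r$. Hence $r$ and the half-turn $stst$ about $v$ reverse $L$, with different fixed points on $L$. So $h:=(ststr)^2$ is a non-trivial translation along $L$.

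	Take the upper half-plane model in which $L$ is the imaginary axis and $\sigma$ opens towards $0$. Every line through $v$ other than $L$ is a semicircle enclosing $0$. So for some $R>1$ and both $\gamma\in I(\sigma)$ we have
	\begin{align*}
		\{\vert z\vert<R^{-1}\}&\subseteq\core(\sigma)\subseteq\gamma\subseteq\{\vert z\vert<R\},\\
		\{\vert z\vert>R\}&\subseteq\core(-\sigma)\subseteq-\gamma\subseteq\{\vert z\vert>R^{-1}\}.
	\end{align*}
	After replacing $h$ by a positive or negative power, we have $h(z)=\lambda z$ with $\lambda\geq R^2$. The sectors $\sigma_i:=h^i\sigma$ are then as required.
\end{proof}

\section{Commutator blueprints}\label{sec:cb}

\begin{convention}
	In all that follows, $(W,S)$ is universal or of type $(4,4,4)$.
\end{convention}

Suppose that a set $M^G_{\alpha,\beta}\subseteq(\alpha,\beta)$ is given for all $w\in W$, $G\in\Min(w)$ and $\alpha\leq_G\beta$ in $\Phi(w)$. Let $U_w$ be the group with generators $u_\alpha$, $\alpha\in\Phi(w)$, and relations
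\[ u_\alpha^2=1,\qquad [u_\alpha,u_\beta]=\prod\nolimits_{\gamma\in M^G_{\alpha,\beta}}u_\gamma\qquad(G\in\Min(w),\ \alpha\leq_G\beta), \]
where the factors are arranged according to $\leq_G$. By \eqref{eq:between}, Lemma \ref{lem:collect} applies to this group. In particular, $\vert U_w\vert\leq2^{\ell(w)}$.

\begin{definition}[cf.\ \cite{BiRGD,BiCon}]
	The sets $M^G_{\alpha,\beta}$ form a \emph{commutator blueprint} if the following hold:
	\begin{enumerate}[label=(CB\arabic*), leftmargin=*]
		\item If $H$ is an initial segment of $G$ and $\alpha\leq_H\beta$, then $M^H_{\alpha,\beta}=M^G_{\alpha,\beta}$.
		\item If $s\neq t$, $m_{st}<\infty$ and $G$ ends in the longest element of $\langle s,t\rangle$, then $M^G_{\alpha,\beta}$ equals $(\alpha,\beta)$ for $\{\alpha,\beta\}=\{\alpha_s,\alpha_t\}$ and is empty otherwise.
		\item $\vert U_w\vert=2^{\ell(w)}$ for all $w\in W$.
	\end{enumerate}
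	The blueprint is \emph{Weyl-invariant} if $M^{G'}_{s\alpha,s\beta}=sM^G_{\alpha,\beta}$ whenever the type of $G'$ is the letter $s$ followed by the type of $G$.
\end{definition}

\subsection*{Invariant families}

In our examples the sets do not depend on the gallery.

\begin{definition}
	An \emph{invariant family} $M$ assigns to each prenilpotent pair $\{\alpha,\beta\}$ a set $M_{\alpha,\beta}=M_{\beta,\alpha}\subseteq(\alpha,\beta)$ in such a way that $M_{w\alpha,w\beta}=wM_{\alpha,\beta}$ for all $w\in W$. We then put $M^G_{\alpha,\beta}:=M_{\alpha,\beta}$.
\end{definition}

Axiom (CB1) and Weyl-invariance hold automatically for an invariant family, and (CB2) is vacuous in universal type. We now give a criterion for (CB3). Its proof is the familiar construction of a Heisenberg group from a bilinear map.

Fix $w\in W$. We call $\gamma\in\Phi(w)$ \emph{isolated} if $M_{\gamma,\epsilon}=\emptyset$ for all $\epsilon\in\Phi(w)$. We call $\gamma,\delta\in\Phi(w)$ \emph{equivalent} if $M_{\gamma,\epsilon}=M_{\delta,\epsilon}$ for all $\epsilon\in\Phi(w)$. Equivalent roots satisfy $M_{\gamma,\delta}=M_{\delta,\delta}=\emptyset$.

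\begin{proposition}\label{prop:two}
	Let $M$ be an invariant family and let $w\in W$. Suppose that each $M_{\alpha,\beta}$ with $\alpha,\beta\in\Phi(w)$ consists either of isolated roots or of two equivalent roots. Then $U_w$ has order $2^{\ell(w)}$ and nilpotency class at most $2$.
\end{proposition}
\begin{proof}
	Let $V$ be the $\FF_2$-vector space with basis $(e_\alpha)_{\alpha\in\Phi(w)}$. Put $z_{\alpha,\beta}:=\sum_{\gamma\in M_{\alpha,\beta}}e_\gamma$ for $\alpha,\beta\in\Phi(w)$, and let $Z$ be the span of these vectors. Choose a total order on the equivalence classes and define a bilinear map $c\colon V\times V\to Z$ by
	\[ c(e_\alpha,e_\beta):=\begin{cases}z_{\alpha,\beta}&\text{if the class of $\alpha$ strictly precedes that of $\beta$,}\\0&\text{otherwise.}\end{cases} \]
	Then $c(e_\alpha,e_\beta)+c(e_\beta,e_\alpha)=z_{\alpha,\beta}$. The value $c(e_\alpha,e_\beta)$ depends only on the classes of $\alpha$ and $\beta$, and it vanishes if the two roots are equivalent or one of them is isolated. By the hypothesis, it follows that $c(Z,V)=c(V,Z)=0$. Therefore
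	\[ x*y:=x+y+c(x,y) \]
	is a group law on $V$: both bracketings of $x*y*z$ equal $x+y+z+c(x,y)+c(x,z)+c(y,z)$, and $x$ has inverse $x+c(x,x)$. The subspace $Z$ is a central subgroup and $[x,y]=c(x,y)+c(y,x)$. So the class is at most $2$.

	We have $e_\alpha*e_\alpha=0$ and $[e_\alpha,e_\beta]=z_{\alpha,\beta}$. Moreover, $z_{\alpha,\beta}$ is the product of the $e_\gamma$, $\gamma\in M_{\alpha,\beta}$, in any order, because $c$ vanishes on their span. Hence $u_\alpha\mapsto e_\alpha$ defines a homomorphism $U_w\to(V,*)$. As $*$ agrees with $+$ on $Z$ and on $V/Z$, its image contains $Z$ and is then all of $V$. Since $\vert U_w\vert\leq2^{\ell(w)}=\vert V\vert$, it is an isomorphism.
\end{proof}

\subsection*{From blueprints to RGD-systems}

\begin{proposition}\label{prop:RGD}
	Let $(W,S)$ be universal and let $M$ be an invariant family satisfying \textup{(CB3)}. Then there is an RGD-system of type $(W,S)$ over $\FF_2$ whose groups $U_w$, together with their generators $u_\alpha$, are those defined by $M$.
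\end{proposition}
\begin{proof}
	Let $\Psi$ be a set of roots which contains $(\alpha,\beta)$ for all $\alpha\subseteq\beta$ in $\Psi$. We write $U(\Psi)$ for the group with generators $u_\alpha$, $\alpha\in\Psi$, and relations $u_\alpha^2=1$ and $[u_\alpha,u_\beta]=\prod_{\gamma\in M_{\alpha,\beta}}u_\gamma$ for $\alpha\subseteq\beta$, with factors ordered by inclusion. Thus $U(\Phi(w))=U_w$. Put $U_+:=U(\Phi_+)$. In the first two steps we fix $s\in S$ and let
	\[ u:=u_{\alpha_s},\qquad\Psi:=\{\beta\in\Phi\mid\alpha_s\subsetneq\beta\},\qquad A:=U(\Psi). \]

	\emph{Step 1: The action of $u$ on $A$.} For $w\notin\alpha_s$ put $A_w:=U(\Phi(w)\setminus\{\alpha_s\})$. This group has order at most $2^{\ell(w)-1}$. Its image in $U_w$ is normalized by $u$ and so has index at most $2$. By (CB3), $A_w$ embeds in $U_w$. Conjugation by $u$ now shows that
	\[ \theta(u_\beta):=\Big(\prod\nolimits_{\gamma\in M_{\alpha_s,\beta}}u_\gamma\Big)u_\beta \]
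	defines an automorphism of $A_w$ with $\theta^2=\id$. Every generator and every defining relation of $A$ occurs in some $A_w$, so the same formula defines an automorphism of $A$ with $\theta^2=\id$. Comparing presentations, we get $U(\Psi\cup\{\alpha_s\})=A\rtimes\langle u\rangle$, where $u$ has order $2$ and acts as $\theta$.

	\emph{Step 2: The group $P_s$.} The set $\Phi_+$ is the disjoint union of $\Psi\cup\{\alpha_s\}$ and $s\Psi$. There are no inclusions between roots from different parts, as their complements lie in $-\alpha_s$ and in $\alpha_s$, respectively. Hence $U_+$ is the free product of $A\rtimes\langle u\rangle$ and $U(s\Psi)$. By invariance, $u_\beta\mapsto u_{s\beta}$ is an isomorphism $A\to U(s\Psi)$. For $a\in A$ let $a_1:=a$, let $a_2$ be its image in $U(s\Psi)$, and let $a_3:=ua_2u$. Then $U_+=N_s\rtimes\langle u\rangle$, where $N_s:=A_1*A_2*A_3$ is the free product of three copies of $A$ and $u$ acts by
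	\[ u\colon\quad a_1\mapsto\theta(a)_1,\qquad a_2\leftrightarrow a_3. \]
	Indeed, eliminating the $a_3$ from the presentation of $N_s\rtimes\langle u\rangle$ gives back the free product above. Define a second automorphism of $N_s$ with square $\id$ by
	\[ \tau_s\colon\quad a_1\leftrightarrow a_2,\qquad a_3\mapsto\theta(a)_3. \]
	The composite $u\tau_s$ acts by $a_1\mapsto a_3\mapsto\theta(a)_2\mapsto a_1$, so its cube is trivial. Thus $\Sym(3)=\langle u,\tau_s\mid u^2,\tau_s^2,(u\tau_s)^3\rangle$ acts on $N_s$, and $P_s:=N_s\rtimes\Sym(3)$ contains $U_+$. In $P_s$ we have
	\begin{equation}\label{eq:tau}
		\tau_su_\beta\tau_s=u_{s\beta}\in N_s\qquad\text{for all }\beta\in\Phi_+\setminus\{\alpha_s\}.
	\end{equation}

	\emph{Step 3: The RGD-system.} Let $\Gamma$ be the free product of the groups $P_s$, $s\in S$, amalgamated over $U_+$. The factors of an amalgam embed in it \cite[Ch.\ I, \S1.2]{Se80}. As $W$ is a free product of groups of order $2$, the map $s\mapsto\tau_s$ extends to a homomorphism $W\to\Gamma$, $w\mapsto\tau_w$. For an arbitrary root $\alpha=w\alpha_s$ put $u_\alpha:=\tau_wu_{\alpha_s}\tau_w^{-1}$ and $U_\alpha:=\langle u_\alpha\rangle$. For $\alpha\in\Phi_+$ this is the old generator $u_\alpha$, by \eqref{eq:tau} and induction on $\ell(w)$. By construction, $\tau_wu_\alpha\tau_w^{-1}=u_{w\alpha}$ for all $w$ and $\alpha$.

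	Each $U_\alpha$ has order $2$, which gives (RGD0). Every prenilpotent pair has a translate in $\Phi_+$, which gives (RGD1). The elements $u_{\alpha_s}$, $\tau_s$ and $u_{-\alpha_s}=\tau_su_{\alpha_s}\tau_s$ are the three transpositions of $\Sym(3)\leq P_s$. So $u_{-\alpha_s}u_{\alpha_s}u_{-\alpha_s}=\tau_s$, which gives (RGD2) and (RGD4), and $u_{-\alpha_s}\notin N_s\rtimes\langle u_{\alpha_s}\rangle=U_+$, which is (RGD3).

	It remains to see that $U_w\to\Gamma$ is injective. If $\ell(sw)>\ell(w)$, the image of $U_{sw}$ contains the $\tau_s$-conjugate of the image of $U_w$, which lies in $N_s$ by \eqref{eq:tau}. It also contains $u_{\alpha_s}\notin N_s$. By induction, the image of each $U_w$ has at least $2^{\ell(w)}$ elements.
\end{proof}

\section{Examples of commutator blueprints}\label{sec:ex}

\subsection*{Examples of universal type}

\begin{convention}
	Throughout this subsection $(W,S)$ is universal.
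\end{convention}

\begin{proof}[Proof of Theorem \ref{A}]
	If $[\alpha,\beta]=\{\alpha_1\subsetneq\cdots\subsetneq\alpha_{2k+1}\}$ has the word $(st)^ks$ with $k\geq1$, put $M_{\alpha,\beta}:=\{\alpha_{2j}\mid j\in J_k\}$. For all other prenilpotent pairs put $M_{\alpha,\beta}:=\emptyset$. This is an invariant family, and on the $\{s,t\}$-residue it gives the relations \eqref{eq:Tits}. If $M_{\alpha,\beta}\neq\emptyset$, then $\alpha$ and $\beta$ have type $s$, so roots of type $t$ are isolated in every $\Phi(w)$. Each $M_{\alpha,\beta}$ consists of roots of type $t$. Hence (CB3) holds by Proposition \ref{prop:two}.
\end{proof}

Now let $r,s,t\in S$ be distinct. Write $E_{a,b}$ for the elementary matrix over $\FF_2$ with off-diagonal entry in position $(a,b)$, and list those with $a<b$ column by column:
\[ (g_1,g_2,g_3,\ldots):=(E_{1,2},\ E_{1,3},E_{2,3},\ E_{1,4},E_{2,4},E_{3,4},\ \ldots). \]
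The only non-trivial commutators $[g_i,g_j]$ with $i<j$ are $[E_{a,b},E_{b,c}]=E_{a,c}$. So $[g_i,g_j]$ is either trivial or equal to some $g_m$ with $i<m<j$. The first $\binom n2$ terms generate the unitriangular group $T_n$, which has order $2^{\binom n2}$ and nilpotency class $n-1$. By Lemma \ref{lem:collect}, no non-empty increasing product in the $g_i$ is trivial. We put $T_\infty:=\bigcup_nT_n$.

\begin{definition}
	Let $n\in\NN_{\geq3}\cup\{\infty\}$. A \emph{block} is an interval $[\alpha,\beta]$ whose word is
	\[ r\,(st)^i\,r\,(st)^{i+1}\,r\cdots r\,(st)^{j-1}\,r\qquad\text{with }1\leq i<j\leq\tbinom n2, \]
	where $j$ is unrestricted if $n=\infty$. We \emph{label} the roots of type $r$ in this block, in increasing order, by $g_i,\ldots,g_j$. If $[g_i,g_j]\neq1$, we put $M_{\alpha,\beta}:=\{\gamma\}$, where $\gamma$ is the root labelled $[g_i,g_j]$. In all other cases we put $M_{\alpha,\beta}:=\emptyset$. This defines an invariant family $M(n)$.
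\end{definition}

\begin{theorem}\label{thm:nil}
	The family $M(n)$ is a Weyl-invariant commutator blueprint, and each $U_w$ embeds in a direct power of $T_n$. For every integer $m$ with $3\leq m\leq n$, some $U_w$ maps onto $T_m$.
\end{theorem}
\begin{proof}
	In any block, the two ends of a subword $r(st)^kr$ are labelled $g_k$ and $g_{k+1}$. In particular, two labelled roots of a block span a block with the same labels.

	Fix $w\in W$. If two blocks in the chain $\Phi(w)$ share more than one root, their intersection begins and ends with roots of type $r$. They then share a subword $r(st)^kr$, and so their union is again a block. Thus two distinct maximal blocks in $\Phi(w)$ are disjoint or meet in a single root, which is an end of both.

	For a maximal block $B$ in $\Phi(w)$ we define $\pi_B\colon U_w\to T_n$ by sending $u_\alpha$ to the label of $\alpha$ in $B$ if it has one, and to $1$ otherwise. We check the commutation relation for $\alpha\subsetneq\beta$. If both roots are labelled in $B$, it holds by the definition of $M_{\alpha,\beta}$. If not, $[u_\alpha,u_\beta]$ is sent to $1$. In this case a root $\gamma\in M_{\alpha,\beta}$ lies strictly between the ends of a maximal block other than $B$. So $\gamma\notin B$, and $u_\gamma$ is sent to $1$ as well.

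	A root $\epsilon\in\Phi(w)$ which is labelled in no maximal block lies in no $M_{\alpha,\beta}$ with $\alpha,\beta\in\Phi(w)$. Hence there is a homomorphism $\pi_\epsilon\colon U_w\to T_n$ sending $u_\epsilon$ to $g_1$ and all other generators to $1$.

	Let $x$ be a non-empty increasing product in the generators of $U_w$, and let $u_\epsilon$ be one of its factors. If $\epsilon$ is labelled in a maximal block $B$, then $\pi_B(x)$ is a non-empty increasing product in the $g_i$, so $\pi_B(x)\neq1$. Otherwise $\pi_\epsilon(x)=g_1\neq1$. By Lemma \ref{lem:collect}, (CB3) holds and the homomorphisms $\pi_B$ and $\pi_\epsilon$ together embed $U_w$ in a direct power of $T_n$.

	Finally, let $w$ be the word of a block with $i=1$ and $j=\binom m2$. Then $B:=\Phi(w)$ is a block and $\pi_B(U_w)=T_m$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{B} and \ref{C}]
	Apply Proposition \ref{prop:RGD} to $M(n)$. By Theorem \ref{thm:nil}, the resulting RGD-system has $\ndeg$ equal to $n-1$ for finite $n$, and to $\infty$ for $n=\infty$.
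\end{proof}

\subsection*{Examples of type $\mathbf{(4,4,4)}$}

\begin{convention}
	In this last subsection $(W,S)$ is of type $(4,4,4)$, and $\sigma_0,\sigma_1,\ldots$ are fixed sectors as in Lemma \ref{lem:sequence}.
\end{convention}

For $g\in W$ and $n\geq2$ we call $\{\alpha,\beta\}$ a \emph{$(g,n)$-pair} if $\alpha\in I(g\sigma_0)$ and $\beta\in I(g\sigma_n)$.

\begin{lemma}\label{lem:pair}
	Let $g\in W$, $n\geq2$, $\alpha\in I(g\sigma_0)$ and $\beta\in I(g\sigma_n)$.
	\begin{enumerate}[label=(\alph*)]
		\item We have $\alpha\subseteq g\sigma_1$ and $-\beta\subseteq-g\sigma_1$. Hence $\alpha\subsetneq\gamma\subsetneq\beta$ for both $\gamma\in I(g\sigma_1)$.
		\item Let $\sigma$ be a sector such that $\sigma$ meets $\alpha$ and $-\sigma$ meets $-\beta$. If $\alpha\in I(\sigma)$, then $\sigma=g\sigma_0$. If $\beta\in I(\sigma)$, then $\sigma=g\sigma_n$.
		\item The pair $\{\alpha,\beta\}$ determines $g$ and $n$.
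	\end{enumerate}
\end{lemma}
\begin{proof}
	Lemma \ref{lem:sequence} gives (a). In (b) it shows that $-\sigma$ meets $\core(-g\sigma_0)$ and that $\sigma$ meets $\core(g\sigma_n)$. The two claims follow from Lemma \ref{lem:triangle}(b), applied to the roots $-\alpha$ and $\beta$, respectively.

	For (c), suppose that $\{\alpha,\beta\}$ is also a $(g',n')$-pair. By (a) the smaller root $\alpha$ lies in $I(g'\sigma_0)$, and $\beta\in I(g'\sigma_{n'})$. Thus $g'\sigma_0\subseteq\alpha$ and $-\beta\subseteq-g'\sigma_0$. Now (b) gives $g'\sigma_0=g\sigma_0$, so $g'=g$. By Lemma \ref{lem:sequence}, a middle root of $\sigma_i$ is properly contained in each middle root of $\sigma_j$ for $i<j$. Hence $n'=n$.
\end{proof}

\begin{definition}
	Let $K\subseteq\NN_{\geq2}$. For a prenilpotent pair $\{\alpha,\beta\}$ we put
	\[ M_{\alpha,\beta}:=\begin{cases}
		I(\sigma)&\text{if $\alpha,\beta$ are the two bounding roots of a sector $\sigma$,}\\
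		I(g\sigma_1)&\text{if $\{\alpha,\beta\}$ is a $(g,n)$-pair with $g\in W$ and $n\in K$,}\\
		\emptyset&\text{otherwise.}
	\end{cases} \]
	By Lemma \ref{lem:pair}(a), the first two cases exclude each other and $M_{\alpha,\beta}\subseteq(\alpha,\beta)$. By Lemma \ref{lem:pair}(c), the second case is unambiguous. So we obtain an invariant family, which we denote by $M(K)$.
\end{definition}

\begin{theorem}\label{thm:444}
	For every $K\subseteq\NN_{\geq2}$, the family $M(K)$ is a Weyl-invariant commutator blueprint whose groups $U_w$ have nilpotency class at most $2$.
\end{theorem}
\begin{proof}
	For $s\neq t\in S$, the set $\Phi(stst)$ consists of the bounding and middle roots of the sector $\alpha_s\cap\alpha_t$. None of these four roots contains another, and $\{\alpha_s,\alpha_t\}$ is the only pair among them which bounds a sector. This proves (CB2).

	For (CB3), fix $w\in W$. Call a sector $\sigma$ \emph{crossed} if $o\in\sigma$ and $wo\in-\sigma$. Recall that $o\in\alpha$ and $wo\in-\alpha$ for all $\alpha\in\Phi(w)$. Hence every non-empty $M_{\alpha,\beta}$ with $\alpha,\beta\in\Phi(w)$ is of the form $I(\sigma)$ for a crossed sector $\sigma$. This is clear in the first case of the definition, and it is Lemma \ref{lem:pair}(a) in the second. By Proposition \ref{prop:two}, it suffices to show that the middle roots $\gamma,\delta$ of a crossed sector $\sigma$ are equivalent.

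	Let $\epsilon\in\Phi(w)$. To prove $M_{\gamma,\epsilon}=M_{\delta,\epsilon}$, we may assume by symmetry that $M_{\gamma,\epsilon}\neq\emptyset$. If $\gamma$ and $\epsilon$ were the bounding roots of a sector, that sector would be crossed too, contrary to Lemma \ref{lem:triangle}(a). So $\{\gamma,\epsilon\}$ is a $(g,n)$-pair with $n\in K$. Say $\gamma\in I(g\sigma_i)$ and $\epsilon\in I(g\sigma_j)$, where $\{i,j\}=\{0,n\}$. The points $o$ and $wo$ show that Lemma \ref{lem:pair}(b) applies to $\sigma$, whence $\sigma=g\sigma_i$. Thus $\{\delta,\epsilon\}$ is a $(g,n)$-pair as well, and $M_{\delta,\epsilon}=I(g\sigma_1)=M_{\gamma,\epsilon}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
	For each $n\geq2$, some $\Phi(w)$ contains a $(g,n)$-pair $\{\alpha,\beta\}$, because such pairs are prenilpotent. By Lemma \ref{lem:pair}, the set $M_{\alpha,\beta}$ is non-empty exactly when $n\in K$. So different subsets $K\subseteq\NN_{\geq2}$ give different blueprints in Theorem \ref{thm:444}.
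\end{proof}

\end{document}
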